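\documentclass[12pt]{article}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\J}{\mathcal J}

\title{Exact tunneling and localization of the spin-2 Bose condensate in magnetic fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study a spin-2 Bose condensate in a longitudinal field $b_0+b\cos\omega t$ and a static transverse field $b_x$, with no restriction on the field strengths or the frequency. We find that exact dynamical localization occurs if and only if $\ell=b_0/\omega$ is an integer and $(b/\omega)^2$ is a Dirichlet eigenvalue, with angular momentum $\ell$, of $-\nabla^2-(b_x/\omega)^2/(1-r^2)$ on the unit disc. Along the $n$th localization curve the mean Larmor frequency is strictly monotone and lies between $(\ell+2n-\frac12)\omega$ and $(\ell+2n)\omega$. Both constants are optimal. The same radial equation gives the exact quasienergy. The three tunneling currents are either all periodic or all nonperiodic, and we give the criterion. The localization results hold for any spin, and they classify the exact level crossings of the harmonically driven two-level system.
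\end{abstract}

\section{Introduction}

Optical traps leave the spin of a Bose condensate free to evolve \cite{barrett}, so magnetic fields can move atoms coherently between its Zeeman components. Ciobanu et al \cite{ciobanu} classified the ground states for spin 2. Zhang et al \cite{zhang} drove the polar state with an oscillating longitudinal field and a weak transverse field, and found dynamical localization at special ratios of amplitude to frequency. Yu and Jiao \cite{yu} computed the tunneling currents from this weak-field solution. From their plots they concluded that two of the three population transfers have steps, and that one current may be periodic while the other two are irregular.

By Majorana's reduction \cite{majorana}, the problem at stronger fields is that of a driven two-level system, where localization means a crossing of quasienergies. For small $b_x$ the crossings lie near zeros of Bessel functions \cite{shirley,gh,san}. For strong driving they are approximated by Landau--Zener--St\"uckelberg theory \cite{kayanuma,san}. Creffield \cite{creffield} described their drift with frequency by an empirical formula. Guo et al \cite{guo} expressed the quasienergy through infinite determinants, and Schmidt et al \cite{ssh} expressed it through the Heun-function solutions of \cite{heun}. Recently Kohler and Casado-Pascual \cite{kc} constructed a hidden symmetry which permits exact crossings at integer $b_0/\omega$, and remarked that there seem to be none at other values. Kohler and Gu\'ery-Odelin \cite{kg} assigned a Berry phase $\pi$ to each such crossing, provided that it is conical. Away from limiting regimes, the crossings in these works are located numerically.

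More is known for two related models. For the overdamped Josephson junction, Glutsyuk et al \cite{gkfs} proved that trivial monodromy requires an integer bias. Buchstaber and Tertychnyi related it to entire solutions of a Heun equation, and Bibilo and Glutsyuk showed that it occurs on analytic curves (see \cite{bg}). For the biased Rabi model with a quantized field, Kimoto et al \cite{krw} counted the crossings by means of a symmetric determinant. These works suggested our one-sided Fourier series and our search for a self-adjoint problem.

In this paper we show that the exact localization condition is a Sturm--Liouville problem. We use it to find every localization point and to prove a sharp quantization rule valid at all field strengths. We also prove the remark of \cite{kc} and the proviso of \cite{kg}, and we replace the periodicity statement of \cite{yu} by an exact criterion.

\section{Model}

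We take the single-mode mean-field model of \cite{zhang,yu} with linear Zeeman coupling, and allow a static bias $b_0$. Time is measured in units of $1/\omega$. We put
\[
\ell=b_0/\omega\ge0,\quad A=b/\omega>0,\quad \Delta=b_x/\omega>0,\quad \mu=A/2,\quad y=\Delta^2/4 .
\]
The case of \cite{yu} is $\ell=0$. The spinor $a=(a_2,\dots,a_{-2})^T$ obeys
\begin{equation}
i\dot a=-(\epsilon F_z+\Delta F_x)a+\partial E/\partial a^*,\qquad \epsilon(t)=\ell+A\cos t,
\end{equation}
with $a(0)=(0,0,1,0,0)^T$. The interaction energy $E$ is a real combination of $|a^\dagger\mathbf Fa|^2$ and $|a_0^2-2a_1a_{-1}+2a_2a_{-2}|^2$.

\paragraph{Populations.}
The energy $E$ is invariant under rotations and phase changes, and its gradient at $a(0)$ is a real multiple of $a(0)$. Hence, for any interaction strength, $a(t)$ is a phase times the image of $a(0)$ under the rotation $R(t)$ generated by the field. The vector $\mathbf s=R(t)\hat z$ satisfies
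\begin{equation}\label{bloch}
\dot s_x=\epsilon s_y,\qquad \dot s_y=\Delta s_z-\epsilon s_x,\qquad \dot s_z=-\Delta s_y .
\end{equation}
Write $s_z=\cos\theta$, so that $|\dot\theta|\le\Delta$, and let $q=s_z^2$. The populations $P_m=|d^2_{m0}(\theta)|^2$ are
\begin{equation}\label{pop}
P_0=\tfrac14(3q-1)^2,\qquad P_{\pm1}=\tfrac32q(1-q),\qquad P_{\pm2}=\tfrac38(1-q)^2 .
\end{equation}
Every plateau of $\theta$, such as those between Landau--Zener passages \cite{kayanuma}, is therefore shared by all three population transfers.

Let $U(t)$ be the spin-$\frac12$ propagator in the same field, and define $\Omega\in[0,1]$ by ${\rm tr}\,U(2\pi)=2\cos\pi\Omega$. Then $R(2\pi)$ is a rotation through $2\pi\Omega$, and the spin-2 quasienergies of the Zeeman Hamiltonian are $m\Omega$ modulo 1.

We speak of \emph{localization} when $R(2\pi)=1$, that is, when $\Omega\in\{0,1\}$. The populations then return exactly after each period, and $\theta\le\pi\Delta$ at all times. For small $\Delta$ the atoms thus stay almost entirely in $m=0$. For large $\Delta$ the localization is stroboscopic.

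\paragraph{A deformed Bessel function.}
We shall compute $\Omega$ from the radial equation
\begin{equation}\label{drum}
f_{rr}+\frac{f_r}{r}+\Big(A^2+\frac{\Delta^2}{1-r^2}-\frac{\nu^2}{r^2}\Big)f=0,\qquad 0<r<1 .
\end{equation}
With $w=1-r^2$ and $f=r^\nu g(w)$ it reads
\begin{equation}\label{geq}
(1-w)g''-(\nu+1)g'+(\mu^2+y/w)g=0 .
\end{equation}
Let $g_\nu$ be the Frobenius solution analytic at $w=1$, normalized by $g_\nu(1)=1/\Gamma(1+\nu)$. It extends to an entire function of $\nu$. The exponents at $w=0$ are 0 and 1, so we may define
\[
\J_\nu(A,\Delta)=\lim_{w\to0^+}g_\nu(w).
\]
In particular $\J_\nu(A,0)=(2/A)^\nu J_\nu(A)$.

Substitution shows that the solution of (\ref{geq}) vanishing at $w=0$ is $h=\sum_{k\ge0}D_kw^{k+1}/(k+1)!$, where
\begin{equation}\label{D}
D_k=(k+\nu-y/k)D_{k-1}-\mu^2D_{k-2},\qquad D_0=1,\quad D_{-1}=0 .
\end{equation}
The quantity $(1-w)^{\nu+1}(g_\nu h'-g_\nu'h)$ is constant. Letting $w\to0$ shows that it equals $\J_\nu$, which is therefore entire in $\nu$.

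For large $k$ the numbers $e_k=D_k/\Gamma(k+1+\nu)$ obey
\[
e_k-e_{k-1}=-\frac{y\,e_{k-1}}{k(k+\nu)}-\frac{\mu^2e_{k-2}}{(k+\nu)(k+\nu-1)} .
\]
The coefficients are summable, so $e_k$ has a limit $e_\infty$, locally uniformly in $\nu$. For $\nu>-1$, comparison with the binomial series gives $(1-w)^{\nu+1}h'\to\Gamma(1+\nu)e_\infty$ and $(1-w)^{\nu+1}h\to0$ as $w\to1$. So the constant above also equals $e_\infty$. By analytic continuation, for all $\nu$,
\begin{equation}\label{lim}
\J_\nu=\lim_{k\to\infty}\frac{D_k(\nu)}{\Gamma(k+1+\nu)} .
\end{equation}

\paragraph{The rotation angle.}
The spinor $\psi=e^{\frac i2\int_0^t\epsilon}\,U(t)\psi(0)$ satisfies
\[
-i\dot\psi_1=\epsilon\psi_1+\tfrac\Delta2\psi_2,\qquad -i\dot\psi_2=\tfrac\Delta2\psi_1 ,
\]
with Floquet multipliers $e^{i\pi(\ell\pm\Omega)}$. For a solution $\psi=\sum_{k\in\alpha+\mathbb Z}(u_k,v_k)^Te^{-ik(t-\pi)}$ we get
\begin{equation}\label{uv}
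(k+\ell)u_k+\tfrac\Delta2v_k=\mu(u_{k-1}+u_{k+1}),\qquad kv_k+\tfrac\Delta2u_k=0,
\end{equation}
and hence
\begin{equation}\label{rec}
(k^2+\ell k-y)u_k-\mu k(u_{k-1}+u_{k+1})=0 .
\end{equation}
The sequence $u$ decays rapidly and determines $\psi$. A nonzero solution exists for $\alpha=(\Omega-\ell)/2$.

We now use Hill's method \cite{ww}. Put $\beta=\ell/2+i$, divide row $k$ of (\ref{rec}) by $(k+\beta)(k+\bar\beta)$, and truncate to $|k-\alpha|\le N$. The determinant is a polynomial in two kinds of quantities: the diagonal entries minus 1, and the products of opposite off-diagonal entries. Each such quantity $x$ is $O(k^{-2})$, and the polynomial is majorized term by term by $\prod(1+|x|)$. So the determinant converges as $N\to\infty$ to a meromorphic function $\mathcal H(\alpha)$ of period 1. This function tends to 1 as $|{\rm Im}\,\alpha|\to\infty$, and its only possible poles are simple ones at $-\beta+\mathbb Z$ and $-\bar\beta+\mathbb Z$.

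Let $G(\alpha)=\mathcal H(\alpha)\sin\pi(\alpha+\beta)\sin\pi(\alpha+\bar\beta)$. Then $G(\alpha)+\frac12\cos\pi(2\alpha+\ell)$ is entire, has period 1, and is $o(e^{2\pi|{\rm Im}\,\alpha|})$. It is therefore constant.

At $\alpha=(\Omega-\ell)/2$, the sequence $u$ solves the truncated system up to errors in the first and last rows, and these errors tend to zero. The cofactors are uniformly bounded, since each is a product of off-diagonal entries and two determinants of the above kind. Cramer's rule gives $\mathcal H=0$ at this point. Thus
\[
G(\alpha)=\tfrac12[\cos\pi\Omega-\cos\pi(2\alpha+\ell)] .
\]

At $\alpha=0$, row $k=0$ contains only its diagonal entry, and the truncated determinant factorizes as
\[
\frac{-y\,(N!)^2D_N(\ell)D_N(-\ell)}{|\beta|^2\prod_{k=1}^N|k^2-\beta^2|^2}.
\]
Use Euler's product for $\sin\pi\beta$, Eq.~(\ref{lim}), and $\Gamma(N+1+\ell)\Gamma(N+1-\ell)/(N!)^2\to1$. They give $G(0)=-\pi^2y\J_\ell\J_{-\ell}$, and we obtain the following formula.

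\begin{result}
For all $\ell$, $A$ and $\Delta$,
\begin{equation}\label{trace}
\cos\pi\Omega=\cos\pi\ell-\frac{\pi^2\Delta^2}{2}\,\J_\ell(A,\Delta)\,\J_{-\ell}(A,\Delta).
\end{equation}
In particular, $\sin(\pi\Omega/2)=\frac\pi2\Delta|\J_0(A,\Delta)|$ when $\ell=0$.
\end{result}

The lowest order in $\Delta$ is the familiar law $\Omega\simeq\Delta|J_0(A)|$. The product in (\ref{trace}) is an instance of the classical relation between Stokes multipliers and connection coefficients of a Borel-transformed equation \cite{bjl}. Its use here is that Eq.~(\ref{drum}) is self-adjoint, with positive weights for both $A^2$ and $\Delta^2$.

\section{Tunneling and localization in magnetic fields of arbitrary strength}

\paragraph{Tunneling currents.}
As in \cite{yu}, let $I_{m\to m'}=d(P_m-P_{m'})/dt$. Equation (\ref{pop}) gives
\begin{equation}
I_{0\to\pm1}=\tfrac{15}2(q-\tfrac25)\dot q,\quad
I_{0\to\pm2}=\tfrac{15}4(q-\tfrac15)\dot q,\quad
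I_{\pm1\to\pm2}=-\tfrac{15}4(q-\tfrac35)\dot q .
\end{equation}
By Floquet's theorem they contain only the frequencies $j+m\Omega$, with $j,m\in\mathbb Z$ and $|m|\le4$.

Suppose that one current has period $T$. Its primitive is a multiple of $(q-q_*)^2$ for a constant $q_*$. This primitive is bounded, so it also has period $T$. A real analytic function whose square has period $T$ has period $2T$. Hence $q$ has period $2T$, and $s_z$ and $s_y=-\dot s_z/\Delta$ have period $4T$. Since $|\mathbf s|=1$, $s_x$ has period $8T$.

Now $s_y\not\equiv0$, because $\dot s_y(0)=\Delta$. So $\epsilon=\dot s_x/s_y$ has period $8T$, which forces $8T=2\pi M$ with $M$ an integer. It follows that $R(2\pi)^M\hat z=\hat z$. This relation holds exactly when $M\Omega\in\mathbb Z$ or $R(2\pi)\hat z=\hat z$. Conversely, it makes $\mathbf s$ periodic, and with it every current.

\begin{result}
If one tunneling current is periodic, then all three are. This happens if and only if $\Omega$ is rational or $R(2\pi)\hat z=\hat z$. Otherwise all three are quasiperiodic and not periodic.
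\end{result}

Thus the contrast between the currents reported in \cite{yu} cannot hold exactly for any choice of the fields.

\paragraph{The localization points.}
Suppose $U(2\pi)=\pm1$. All solutions then share one exponent $\alpha$, so (\ref{rec}) has two independent decaying solutions $u$ and $\tilde u$. If $\alpha\notin\mathbb Z$, then $u_k\tilde u_{k+1}-u_{k+1}\tilde u_k$ does not depend on $k$. It must vanish, contradicting independence. So $\alpha\in\mathbb Z$ and both multipliers equal 1. Their product is $e^{2\pi i\ell}$, so $\ell$ is an integer.

Row $k=0$ of (\ref{rec}) now gives $u_0=0$, and $u$ is determined by $(u_1,u_{-1})$. The solution space has dimension two, so every such pair occurs. Taking $u_1=1/\mu$ gives $D_k(\ell)=\mu^{k+1}u_{k+1}$, and (\ref{lim}) yields $\J_\ell=0$. Conversely, if $\ell$ is an integer and $\J_\ell=0$, then (\ref{trace}) gives $\Omega\in\{0,1\}$.

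The condition $\J_\ell=0$ says that the regular solution of (\ref{drum}) vanishes at $r=1$. Equivalently, $A^2$ is a Dirichlet eigenvalue of $-\nabla^2-\Delta^2/w$ on the unit disc, in the sector of angular momentum $\ell$. Hardy's inequality gives $\int|f|^2/w\le2\|f\|\,\|\nabla f\|$, so the potential is form bounded with relative bound zero. The spectrum in this sector is therefore discrete. It is simple, because the regular solution is unique up to a factor.

By analytic perturbation theory \cite{kato}, the eigenvalues $\Lambda_1<\Lambda_2<\cdots$ are analytic in $\Delta^2$, and
\begin{equation}\label{slope}
\frac{d\Lambda_n}{d(\Delta^2)}=-\frac{\int_0^1w^{-1}f^2\,r\,dr}{\int_0^1f^2\,r\,dr}<-1 .
\end{equation}
At $\Delta=0$ we have $\Lambda_n=j_{\ell,n}^2$, where $j_{\ell,n}$ is the $n$th positive zero of $J_\ell$. So each $\Lambda_n$ passes through zero exactly once, and they do so in order. Equations (\ref{D}) and (\ref{lim}) give
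\[
\J_\ell(0,\Delta)=\frac1{\ell!}\prod_{k\ge1}\Big(1-\frac{\Delta^2}{4k(k+\ell)}\Big).
\]
Hence $\Lambda_n$ vanishes at $\Delta^2=4n(n+\ell)$.

We next show that each crossing is conical. Let $\psi^\pm$ be the periodic solutions with $(u_1,u_{-1})=(1,0)$ and $(0,1)$. By (\ref{uv}), $\psi^\pm$ contains only harmonics with $\pm k\ge0$, and both have $u_0=0$ and $v_0=A/\Delta$. Their overlap is thus $A^2/\Delta^2\ne0$.

A change of the longitudinal field adds, up to sign, the perturbation $V=(\delta\ell+\delta A\cos t)\,{\rm diag}(1,0)$. Its time-averaged matrix element between $\psi^+$ and $\psi^-$ is zero. Suppose that $V$ causes no splitting at first order. It then acts on the degenerate space as a scalar, and the nonzero overlap forces this scalar to be 0. The trace of $V$ on that space is $\delta\ell$, because orthonormal solutions form a basis at every time. So $\delta\ell=0$, and the diagonal element for $\psi^+$ gives $\delta A\sum_{k\ge1}u_ku_{k+1}=0$.

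To see that this sum is nonzero, divide (\ref{rec}) by $k$, differentiate along the curve $A^2=\Lambda_n$, and sum against $u_k$. This gives
\[
\frac{dA}{dy}\sum_{k\ge1}u_ku_{k+1}=-\sum_{k\ge1}\frac{u_k^2}k\ne0 .
\]
Hence $\delta A=0$ as well, and we have the complete classification.

\begin{result}
For $A,\Delta>0$, localization occurs if and only if $\ell$ is an integer and $(A,\Delta)$ lies on one of the curves
\[
\Gamma_{\ell,n}:\quad A^2=\Lambda_n(\Delta^2),\qquad 0<\Delta<2\sqrt{n(n+\ell)},\qquad n=1,2,\dots
\]
These curves are analytic and disjoint for fixed $\ell$. Along $\Gamma_{\ell,n}$ the amplitude $A$ decreases strictly from $j_{\ell,n}$ to $0$. At each of its points the quasienergies split linearly in every direction of the $(\ell,A)$ plane.
\end{result}

\paragraph{The mean Larmor frequency.}
We now locate the curves in terms of the field alone. Let $\langle\cdot\rangle$ denote the average over one period, and put
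\[
B(t)=\sqrt{\Delta^2+(\ell+A\cos t)^2},\qquad \bar B=\langle B\rangle .
\]
We shall show that $\bar B$ increases with $\Delta$ along each curve.

The first step is to express $d\bar B$ through the radial variable. The cubic
\[
C(w)=w\,[(1-w)(A^2w+\Delta^2)-\ell^2w]
\]
has roots $w_-<0<w_+\le1$, and it is positive exactly on $(-\infty,w_-)\cup(0,w_+)$. Consider the loop $W(t)=-(B-\epsilon)e^{it}/A$. It satisfies
\[
B\dot W=(A\sin t+iB)W,\qquad \Delta^2/W=-A(B+\epsilon)e^{-it}.
\]
Therefore
\[
\frac{C(W)}{W^2}=\frac{\Delta^2}W-A^2W+A^2-\Delta^2-\ell^2=(A\sin t+iB)^2,
\]
so that $dt/B=dW/\sqrt{C(W)}$.

The loop winds once around 0. It meets the real axis only at $t=0$ and $t=\pi$, where $C(W)=-B^2W^2<0$. So it encloses the cut $[0,w_+]$ and avoids the cut $(-\infty,w_-]$. Contracting it gives
\begin{equation}\label{wbar}
\bar w:=\frac{\langle W/B\rangle}{\langle1/B\rangle}
=\int_0^{w_+}\frac{w\,dw}{\sqrt C}\Big/\int_0^{w_+}\frac{dw}{\sqrt C}\,.
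\end{equation}
On the other hand,
\[
\langle 1/B\rangle=2\,\frac{\partial\bar B}{\partial(\Delta^2)},\qquad
\langle W/B\rangle=\frac1A\Big\langle\frac{\epsilon\cos t}B\Big\rangle=2\,\frac{\partial\bar B}{\partial(A^2)} .
\]
Combining these with (\ref{slope}), we find along $\Gamma_{\ell,n}$
\begin{equation}\label{dB}
\frac{d\bar B}{d(\Delta^2)}=\frac{\langle1/B\rangle}2\;
\frac{\int_0^1(1-\bar w/w)f^2\,r\,dr}{\int_0^1f^2\,r\,dr}.
\end{equation}

The integrand in the numerator changes sign. The second step is to build a multiplier that turns it into a positive one. For $w\ge0$ define
\[
\chi(w)=\int_{-\infty}^{w_-}\frac{dx}{(w-x)\sqrt{C(x)}},\qquad
\kappa=A^2\int_{-\infty}^{w_-}\frac{dx}{\sqrt{C(x)}}>0 .
\]
Since $C$ is a cubic with leading coefficient $-A^2$,
\[
\frac{C'(w)}{w-x}-\frac{2C(w)}{(w-x)^2}
=-A^2(w-x)-2\sqrt{C(x)}\,\frac{\partial}{\partial x}\frac{\sqrt{C(x)}}{w-x}.
\]
Differentiate in $w$, divide by $\sqrt{C(x)}$, and integrate over $x<w_-$. The boundary terms vanish, which leaves $(2C\chi'+C'\chi)'=-\kappa$. Moreover $(2C\chi'+C'\chi)/\sqrt C=2(\sqrt C\chi)'$ has zero integral over $[0,w_+]$. By (\ref{wbar}) this fixes the constant of integration:
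\begin{equation}\label{chi}
2C\chi'+C'\chi=\kappa(\bar w-w).
\end{equation}

The third step is a virial identity. With $\tau=\ln r$, Eq.~(\ref{drum}) for $\nu=\ell$ becomes $f_{\tau\tau}+Qf=0$, where $Q=C(w)/w^2$. For any function $\phi$,
\begin{multline}\label{vir}
\frac{d}{d\tau}\Big[\phi(f_\tau^2+Qf^2)-\phi_\tau ff_\tau+\tfrac12\phi_{\tau\tau}f^2\Big]\\
=\big(2Q\phi_\tau+Q_\tau\phi+\tfrac12\phi_{\tau\tau\tau}\big)f^2 .
\end{multline}
Choose $\phi=w\chi(w)$. Since $\partial_\tau=-2r^2\partial_w$, Eq.~(\ref{chi}) gives
\[
2Q\phi_\tau+Q_\tau\phi=2\kappa r^2(1-\bar w/w).
\]
The bracket in (\ref{vir}) vanishes at $r=1$, where $f$ and $\phi$ are analytic and zero and $Q=O(1/w)$. It also vanishes as $r\to0$, where $f$ and $\phi$ are bounded and $f_\tau$, $Qf^2$, $\phi_\tau$, $\phi_{\tau\tau}$ tend to zero. Hence
\begin{equation}\label{pos}
2\kappa\int_0^1\Big(1-\frac{\bar w}w\Big)f^2\,r\,dr=-\frac12\int_{-\infty}^0\phi_{\tau\tau\tau}f^2\,d\tau .
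\end{equation}
Now $\phi$ is a superposition, with positive weight, of the functions
\[
\frac w{w+|x|}=1-|x|\sum_{j\ge0}\frac{e^{2j\tau}}{(1+|x|)^{j+1}},\qquad |x|\ge|w_-| .
\]
Each has a negative third derivative in $\tau$. So (\ref{pos}) is positive, and so is (\ref{dB}).

It remains to evaluate $\bar B$ at the ends of the curve. At $A=0$ it equals $\sqrt{\ell^2+4n(n+\ell)}=\ell+2n$. At $\Delta=0$ it equals
\[
\langle|\ell+j_{\ell,n}\cos t|\rangle=\ell+\tfrac2\pi\sigma(j_{\ell,n}),\qquad
\sigma(x)=\sqrt{x^2-\ell^2}-\ell\arccos(\ell/x).
\]
Filonov et al \cite[Proposition 3.1]{flps} proved that, for $x\ge\ell$, the function $J_\ell$ has at most $\sigma(x)/\pi+\frac14$ zeros in $(0,x]$. Thus $\sigma(j_{\ell,n})\ge(n-\frac14)\pi$. McMahon's formula $j_{\ell,n}=(n+\frac\ell2-\frac14)\pi+o(1)$ shows that the difference of the two sides tends to zero as $n\to\infty$. This proves the quantization rule.

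\begin{result}
Along $\Gamma_{\ell,n}$ the mean Larmor frequency increases strictly with $\Delta$, from $\ell+\frac2\pi\sigma(j_{\ell,n})$ to $\ell+2n$. Every point of $\Gamma_{\ell,n}$ satisfies
\begin{equation}\label{window}
\ell+2n-\frac12<\frac1{2\pi}\int_0^{2\pi}\sqrt{\Delta^2+(\ell+A\cos t)^2}\,dt<\ell+2n .
\end{equation}
The upper bound is optimal on every curve. For no $\ell$ can $\frac12$ be replaced by a smaller constant independent of $n$.
\end{result}

St\"uckelberg theory suggests such a window for strong driving, because its Stokes phase ranges from 0 to $\pi/4$ \cite{san}. Inequality (\ref{window}) has no error term. It holds even for $A<\ell$, where the longitudinal field never passes through zero. By (\ref{wbar}), $\bar B$ increases with $A$ at fixed $\Delta$, so (\ref{window}) places each localizing amplitude in its own interval.

\paragraph{The fields giving periodic currents.}
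Finally we return to $\ell=0$, the case of \cite{yu}. Call the part of the quadrant between $\Gamma_{0,n-1}$ and $\Gamma_{0,n}$ the $n$th band, the first band being the part below $\Gamma_{0,1}$. By Result 3 each band is bounded and simply connected, and $0<\Omega<1$ inside it.

Inside a band, Eq.~(\ref{bloch}) has a $2\pi$-periodic unit solution $\mathbf e=(X,Y,Z)$, unique up to sign. Put $\Sigma={\rm diag}(1,-1,-1)$. The symmetry $\epsilon(t+\pi)=-\epsilon(t)$ gives $R(t+\pi)=\Sigma R(t)\Sigma R(\pi)$. In particular $R(2\pi)=(\Sigma R(\pi))^2$, so $\mathbf e(0)$ is also the axis of $\Sigma R(\pi)$. It follows that $\mathbf e(t+\pi)=\Sigma\mathbf e(t)$.

One consequence concerns the second alternative of Result 2. If $R(2\pi)\hat z=\hat z$ inside a band, then $\mathbf s(\pi)=-\hat z$. Since $|\dot\theta|\le\Delta$, this requires $\Delta\ge1$.

Another consequence is that $X$ has only even harmonics and $Z$ only odd ones. By (\ref{bloch}), their Fourier coefficients satisfy
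\begin{align*}
\Delta kX_k&=-\mu[(k-1)Z_{k-1}+(k+1)Z_{k+1}],\\
(\Delta^2-k^2)Z_k&=\Delta\mu(X_{k-1}+X_{k+1}).
\end{align*}
The first equation at $k=0$ gives $Z_1=Z_{-1}$. The Hellmann--Feynman theorem then gives $|\partial_\Delta\Omega|=|X_0|$ and $|\partial_A\Omega|=|\langle Z\cos t\rangle|=|Z_1|$. If both vanished, the recurrence would give $X_2=Z_3=X_4=\dots=0$. The real vector $\mathbf e$ would then be zero. So $\Omega$ has no critical point in any band.

On the curves $\Gamma_{0,n}$ and on the axis $\Delta=0$ we have $\Omega=0$. On the axis $A=0$ we have $\cos\pi\Omega=\cos\pi\Delta$. For $0<\Omega_0<1$, the level set $\Omega=\Omega_0$ in a closed band is therefore a compact one-dimensional manifold with exactly two end points. It contains no closed loop, since a loop would enclose a critical point.

\begin{result}
Let $\ell=0$ and $0<\Omega_0<1$. In the $n$th band, the set $\Omega=\Omega_0$ is a single analytic arc,
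\[
\tfrac\pi2\Delta|\J_0(A,\Delta)|=\sin(\pi\Omega_0/2),
\]
joining $(A,\Delta)=(0,2n-2+\Omega_0)$ to $(0,2n-\Omega_0)$. All currents are periodic on the arcs with rational $\Omega_0$ and on the curves $\Gamma_{0,n}$. For $b_x<\omega$ they are periodic nowhere else.
\end{result}

\section{Conclusions}

We have removed the weak-field restriction from the tunneling problem of the driven spin-2 condensate. One radial equation, Eq.~(\ref{drum}), gives the quasienergy and all points of dynamical localization. These points require an integer bias, lie on monotone curves starting at Bessel zeros, are conical crossings, and obey the sharp rule (\ref{window}). The three tunneling currents are periodic together or not at all.

Results 1, 3 and 4 concern only the spin rotation, so they apply to any spin, including a driven qubit. The statements on populations and currents assume the single-mode mean-field model with linear Zeeman coupling. We have not treated the quadratic Zeeman shift or the stability of the polar state against fluctuations.

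\begin{thebibliography}{99}
\bibitem{barrett} M. D. Barrett, J. A. Sauer and M. S. Chapman, Phys. Rev. Lett. 87, 010404 (2001).
\bibitem{ciobanu} C. V. Ciobanu, S.-K. Yip and T.-L. Ho, Phys. Rev. A 61, 033607 (2000).
\bibitem{zhang} P. Zhang, C. K. Chan, X.-G. Li, Q.-K. Xue and X.-G. Zhao, arXiv:cond-mat/0210252.
\bibitem{yu} Z.-X. Yu and Z.-Y. Jiao, arXiv:cond-mat/0311363.
\bibitem{majorana} E. Majorana, Nuovo Cimento 9, 43 (1932).
\bibitem{shirley} J. H. Shirley, Phys. Rev. 138, B979 (1965).
\bibitem{gh} F. Gro{\ss}mann and P. H\"anggi, Europhys. Lett. 18, 571 (1992).
\bibitem{san} S. N. Shevchenko, S. Ashhab and F. Nori, Phys. Rep. 492, 1 (2010).
\bibitem{kayanuma} Y. Kayanuma, Phys. Rev. A 50, 843 (1994).
\bibitem{creffield} C. E. Creffield, Phys. Rev. B 67, 165301 (2003).
\bibitem{guo} D.-S. Guo, Y.-S. Wu and L. Van Woerkom, arXiv:quant-ph/0509135.
\bibitem{ssh} H.-J. Schmidt, J. Schnack and M. Holthaus, arXiv:1809.00558.
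\bibitem{heun} T. Ma and S.-M. Li, arXiv:0711.1458; Q. Xie and W. Hai, Phys. Rev. A 82, 032117 (2010).
\bibitem{kc} S. Kohler and J. Casado-Pascual, Quantum 10, 2112 (2026); arXiv:2601.05783.
\bibitem{kg} S. Kohler and D. Gu\'ery-Odelin, arXiv:2609.00975.
\bibitem{gkfs} A. A. Glutsyuk, V. A. Kleptsyn, D. A. Filimonov and I. V. Schurov, Funct. Anal. Appl. 48, 272 (2014).
\bibitem{bg} Y. Bibilo and A. A. Glutsyuk, arXiv:2011.07839.
\bibitem{krw} K. Kimoto, C. Reyes-Bustos and M. Wakayama, Int. Math. Res. Not. 2021, 9458.
\bibitem{ww} E. T. Whittaker and G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge, 1927), Ch. XIX.
\bibitem{bjl} W. Balser, W. B. Jurkat and D. A. Lutz, SIAM J. Math. Anal. 12, 691 (1981).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1966), Ch. VII, \S4.
\bibitem{flps} N. Filonov, M. Levitin, I. Polterovich and D. A. Sher, Invent. Math. 234, 129 (2023); arXiv:2203.07696.
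\end{thebibliography}

\end{document}
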